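# Spherical Range Counting in High Dimensions with the Near Neighbor Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider approximate range counting for unit balls over $n$ points in $\mathbb R^d$. Points within distance $1$ of the query must be counted, points beyond distance $c=1+\varepsilon$ must not be, and the $t_q$ points in between may go either way. For every fixed $\varepsilon>0$, we give a near-linear space data structure whose query exponent is arbitrarily close to $(2c^2-1)/c^4$, regardless of $t_q$. This is the exponent of optimal data-dependent hashing for finding a single approximate near neighbor. For arbitrary real weights, the query time is $\tilde O(d+(t_q+1)^{\kappa}n^{1-\kappa})$ for any $\kappa<(1-c^{-2})^2$. Kalavas and Psarros obtained query time $n^{1-\Theta(\varepsilon^4/\log(1/\varepsilon))}+t_q^{\varrho'}n^{1-\varrho'}$ for a small $\varrho'=\Theta(\varepsilon^2)$. We also reduce their preprocessing time from $n^{\mathrm{poly}(1/\varepsilon)}$ to near-quadratic. For $c\ge 1.85$, our counting structure matches the entire time-space trade-off of data-dependent hashing.

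## 1 Introduction

A range counting structure should aggregate the points in a query range without visiting them. For Euclidean balls in high dimensions, hashing finds one point of the range quickly, but it may miss other points or meet them several times. This makes it difficult to turn a search structure into one that counts.

Let $P\subset\mathbb R^d$ be a set of $n$ points with weights $w_p\in\mathbb R$, and let $c=1+\varepsilon$. A set $Q$ is *valid* for a query $q$ if
$$P\cap B(q,1)\subseteq Q\subseteq P\cap B(q,c).$$
In *approximate spherical range counting*, we must return the exact weight $w(Q)$ of some valid set. For unit weights, this means any integer between $|P\cap B(q,1)|$ and $|P\cap B(q,c)|$. Let $t_q$ be the number of points in the *ambiguity zone* $B(q,c)\setminus B(q,1)$. When $t_q=0$, no error in the count is permitted.

**Related work.** Arya and Mount [AM00] studied this notion of approximation in fixed dimension. In high dimensions, discretizing the queries gives fast answers with space $n^{\mathrm{poly}(1/\varepsilon)}$ [CLM08, HIM12]. Hashing can report the points of a ball, in time that grows with their number [AAP17]. Linear-space filters have been used for differentially private counting [AIMN23, ABS24], where the count itself carries an error.

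The closest work is by Kalavas and Psarros [KP26]. They combine partition trees with approximate stabbing queries, and obtain near-linear space with sublinear query time whenever $t_q$ is sublinear (Table 1).

A counting structure can distinguish a query with a point within distance $1$ from a query with none within distance $c$. The natural benchmark is therefore approximate near neighbor search. For that problem, Andoni, Laarhoven, Razenshteyn and Waingarten [ALRW17], building on [AR15], achieve space $n^{1+\rho_u+o(1)}$ and query time $n^{\rho_q+o(1)}$ whenever
$$c^2\sqrt{\rho_q}+(c^2-1)\sqrt{\rho_u}\ \ge\ \sqrt{2c^2-1}.\tag{1}$$
They prove that (1) is optimal in their list-of-points model. For $\rho_u=0$, it gives $\rho_q=(2c^2-1)/c^4=1-\varrho$, where
$$\varrho=(1-c^{-2})^2=4\varepsilon^2-O(\varepsilon^3).$$

**Our Results.** We show that counting attains this exponent for every $\varepsilon>0$.

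**Theorem 1** (Simplified version of Theorems 13 and 15). *Fix $\varepsilon>0$ and $0<\kappa<\varrho$. In $\tilde O(dn+n^2)$ time we can build a data structure of size $\tilde O(n+d)$ that answers each query correctly with high probability, in time*

- *$\tilde O(d+n^{1-\kappa})$ for unit weights, whatever the value of $t_q$;*
- *$\tilde O(d+(t_q+1)^{\kappa}n^{1-\kappa})$ for arbitrary real weights.*

For example, the query exponent approaches $7/16$ for $c=2$, and it tends to $0$ as $c$ grows. With space $\tilde O(S)$, the counting time becomes $\tilde O(d+n/S^\kappa)$, which meets both endpoints of (1). We also match (1) wherever $1+\rho_u\ge\lfloor1/\varrho\rfloor$. For $c^2>2+\sqrt2$, this is the whole curve. Here, matching means up to an arbitrarily small constant in the exponents.

*Table 1: Near-linear space solutions, omitting the dependence on $d$. Here $N_q=|P\cap B(q,c)|$, $\varrho'=\Theta(\varepsilon^2)$, and $\kappa$ is any positive constant below $\varrho$.*

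| Method | Prep. time | Query time |
|---|---|---|
| Reporting with [ALRW17] | $n^{1+o(1)}$ | $n^{1-\varrho+o(1)}+N_qn^{o(1)}$ |
| [KP26], real weights | $n^{\mathrm{poly}(1/\varepsilon)}$ | $n^{1-\Theta(\varepsilon^4/\log(1/\varepsilon))}+t_q^{\varrho'}n^{1-\varrho'}$ |
| Theorem 13, real weights | $\tilde O(n^2)$ | $\tilde O((t_q+1)^\kappa n^{1-\kappa})$ |
| Theorem 15, unit weights | $\tilde O(n^2)$ | $\tilde O(n^{1-\kappa})$ |

Our main tool is a decomposition. Suppose that a set $X$ avoids the ambiguity zone. Then, on $X$, the query ball is a signed sum of $O(1)$ cells from a precomputed table of size $O(|X|^{k})$, where $k$ is at most about $1/\varrho$. Each cell is cut out by $O(1)$ balls whose ambiguity zones also avoid $X$. We take $X$ to be a random sample of $n^{1/k}$ points, so that the sum is wrong on few points of $P$. We then find these points with a version of the search tree of [ALRW17] that handles several near and far constraints at once.

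The decomposition uses three familiar ideas: Maurey's approximation of a center by a short average [P81], the perceptron potential [N62], and the finite-injury method from computability theory. Goh and Hatami [GH25] study signed decompositions of a different kind, for matrices of bounded factorization norm.

The results have limitations. For real weights, we do not remove the dependence on $t_q$. For $c^2\le2+\sqrt2$, we do not match (1) at all intermediate space bounds. The hidden constants are towers of exponentials in parameters depending on $\varepsilon$ and $\kappa$. Finally, the optimality of (1) concerns a restricted model, and we claim no unconditional lower bound.

**Organization.** Section 2 contains auxiliary lemmas. Section 3 gives the search structure, and Section 4 the decomposition. Section 5 treats real weights, and Section 6 removes $t_q$ for unit weights.

## 2 Preliminaries

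Throughout, $\varepsilon$ and $\kappa$ are fixed and $n$ is sufficiently large. *With high probability* means with probability $1-n^{-C}$ for any desired constant $C$. The notation $\tilde O$ hides powers of $\log n$. Their exponents, like all hidden constants, may depend on the fixed parameters. This convention also applies to structures on subsets of size $m\le n$.

For $z,x$ in the unit ball, let $D(z,x)=1-\langle z,x\rangle$. Then
$$2D(z,x)=\|z-x\|^2+(1-\|z\|^2)+(1-\|x\|^2).\tag{2}$$

### 2.1 Caps

For $\|\mu\|\le1$, the *cap* $C(\mu)$ is the set of unit vectors $p$ with $\langle p,\mu\rangle\ge\|\mu\|^2$. Equivalently, $\|p-\mu\|^2\le1-\|\mu\|^2$. Its *height* is $\|\mu\|^2$. The cap $C(0)$ is the whole sphere, and we regard a cap of height greater than $1$ as empty. By scaling $\mu$, every cap is contained in a cap of any smaller height.

**Lemma 2.** *If $\|v\|\le1$ and $r>0$, then $\{p\in C(\mu):|\langle v,p-\mu\rangle|\ge r\}$ is covered by two explicitly computable caps of height $\|\mu\|^2+r^2$.*

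*Proof.* Let $x=\mu+rv$ and $h=\|\mu\|^2+r^2$. If $\langle v,p-\mu\rangle\ge r$, then $\|p-x\|^2\le1-h$. Thus $\langle p,x\rangle\ge(h+\|x\|^2)/2\ge\sqrt h\,\|x\|$, so $x\neq0$ and $p\in C(\sqrt h\,x/\|x\|)$. For the other sign, use $-v$. ∎

Let $\theta>0$ be a small constant, fixed in Section 2.3, and put $\lambda=\theta^2/2$. A cap has *level* $\ell$ if its height is $\ell\lambda^2$. Nonempty caps have level at most $\ell_0=\lfloor\lambda^{-2}\rfloor$. A point $y\in C(\mu)$ is *typical* for a vector $v$ if $|\langle v,y-\mu\rangle|<\theta$.

**Lemma 3.** *Let $y_1,\dots,y_R\in C(\mu)$. Suppose that for each $i$, at most $h$ indices $j$ satisfy $|\langle y_i-\mu,y_j-\mu\rangle|\ge\lambda$. Then, for any $\|v\|\le1$, at most $2h/\theta^2$ of the $y_i$ are not typical for $v$.*

*Proof.* Suppose that $u$ of them are not typical. Summing over these with suitable signs gives $u^2\theta^2\le\|\sum\pm(y_i-\mu)\|^2\le u(h+\lambda u)$. ∎

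An *$R$-frame* of $C(\mu)$ is a sequence $y_1,\dots,y_R\in C(\mu)$ with $|\langle y_i-\mu,y_j-\mu\rangle|<\lambda$ for all $i\ne j$. Repetitions are allowed. Lemma 3 applies to a frame with $h=1$.

**Lemma 4.** *Let $Z$ be a finite ordered subset of a cap of level $\ell$. A greedy procedure finds either an $R$-frame of that cap within $Z$, or fewer than $2R$ caps of level $\ell+1$ that cover $Z$.*

*Proof.* Repeatedly append the first point of $Z$ that keeps the sequence a frame. If this stops before length $R$, every $p\in Z$ has $|\langle y_i-\mu,p-\mu\rangle|\ge\lambda$ for some chosen $y_i$. Apply Lemma 2. ∎

Applying Lemma 4 recursively from $C(0)$, we cover any finite set $Z$ of unit vectors by at most $(2R)^{\ell_0}$ caps, each with an $R$-frame in $Z$. We call these caps and frames an *$R$-framed cover* of $Z$.

### 2.2 Sampling

For an ordered set $P$, let $P_x$ denote its first $x$ points.

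**Lemma 5.** *Order a set $P$ of $m\le n$ points uniformly at random. Fix $n^{O(1)}$ functions $\psi:P\to\mathbb R$ bounded by $O(1)$. There is $\Lambda=O(\log n)$ such that, with high probability, every such $\psi$ and every $1\le x\le m$ satisfy*
$$\Big|\frac mx\sum_{p\in P_x}\psi(p)-\sum_{p\in P}\psi(p)\Big|\le\sqrt{\Lambda\,|\mathrm{supp}\,\psi|\,\frac mx}+\Lambda\frac mx.\tag{3}$$
*In particular, if the indicator of $Z$ is in the family, then:*

1. *$|Z\cap P_x|\le1$ implies $|Z|\le5\Lambda m/x$;*
2. *$|Z\cap P_x|\ge K\ge3\Lambda$ implies $|Z|\ge Km/(3x)$.*

*Proof.* Inequality (3) follows from a union bound and Bernstein's inequality, which also holds for sampling without replacement [H63]. For an indicator, its right side is at most $|Z|/2+3\Lambda m/(2x)$. This gives both consequences. ∎

### 2.3 Embeddings

We move to the unit sphere using the random Fourier features of Rahimi and Recht [RR07].

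**Lemma 6.** *There are constants $0<a<b<1$, with $a/b$ arbitrarily close to $c^{-2}$, and a random map $\Phi$ into the unit sphere of dimension $O(\log n)$, computable in $\tilde O(d)$ time, with the following property. For each $q$, with high probability, all $p\in P$ satisfy*
$$\|p-q\|\le1\Rightarrow D(\Phi q,\Phi p)\le a,\qquad \|p-q\|\ge c\Rightarrow D(\Phi q,\Phi p)\ge b.$$

*Proof.* For independent standard Gaussian vectors $g_1,\dots,g_{d'}$, let
$$\Phi x=d'^{-1/2}\big(\cos(\gamma\langle g_i,x\rangle),\ \sin(\gamma\langle g_i,x\rangle)\big)_{i\le d'}.$$
Then $D(\Phi q,\Phi p)$ is an average of independent variables in $[0,2]$ with mean $1-e^{-\gamma^2\|p-q\|^2/2}$. This mean increases with the distance, and the ratio of its values at $1$ and $c$ tends to $c^{-2}$ as $\gamma\to0$. Fix a small $\gamma$, take $a$ slightly above the first value and $b$ slightly below the second, and apply Hoeffding's inequality with $d'=O(\log n)$. ∎

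From now on, we identify the points and the query with their images and condition on this event. The *gap* $G_q=\{p\in P:a<D(q,p)<b\}$ has at most $t_q$ points. A value is *admissible* for $p$ if it is $1$ when $D(q,p)\le a$, is $0$ when $D(q,p)\ge b$, and belongs to $\{0,1\}$ when $p\in G_q$. A function that is admissible everywhere is the indicator of a valid set.

We now fix the constants. Choose $a,b$ so that $\beta=1-a/b$ satisfies $\beta^2>\kappa$, and put
$$\Delta=\frac{b-a}2,\qquad k=\lfloor\beta^{-2}\rfloor,\qquad s=\sqrt{k+1},\qquad\Gamma=\frac s{s-1}.$$
Then $1/k>\kappa$. Also $\Gamma<b/a$, because $s>1/\beta$. Choose $\xi>0$ with $\beta-5\xi>\sqrt\kappa$. Finally, choose $\theta$ so small that
$$\theta\le\min\{\Delta^2/4,\ \xi\Delta\},\qquad\frac{a+2\theta}{b-2\theta}\le\frac ab+\xi,\qquad\Gamma(a+3\theta+s\lambda)<b-3\theta.\tag{4}$$
In particular, $b-a-4\theta\ge\Delta$ and $\Delta^2-2\theta\ge\lambda^2$.

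### 2.4 Model

We use the Real-RAM with unit-cost floor, square root, sine, cosine and random sampling, including Gaussian sampling. Weights are only added and subtracted, so they may belong to any abelian group.

## 3 Approximate Conjunctive Queries

This section gives the search structure that locates the errors of a signed sum.

A *conjunctive query* consists of a budget $K\ge1$ and $O(1)$ vectors $z$ in the unit ball, each labeled near or far.

- A point $p$ is a *target* if $D(z,p)\le a+\theta$ for all near $z$, and $D(z,p)\ge b-\theta$ for all far $z$.
- It is *acceptable* if $D(z,p)<b-\theta$ for all near $z$, and $D(z,p)>a+\theta$ for all far $z$.

The answer must be a set of acceptable points that contains all targets or has at least $K$ elements.

As in [AR15, ALRW17], we alternate between removing dense caps and applying Gaussian filters. At each node, the query filters with whichever constraint separates the targets from the bulk of that node.

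**Theorem 7.** *Let $m\le S\le n^{O(1)}$. In $\tilde O(mS)$ time, we can preprocess $m\le n$ points into $\tilde O(S)$ space so that each conjunctive query is answered correctly with high probability in $\tilde O(K+m/S^\kappa)$ time.*

*Proof.* By decreasing $S$, assume $S^\kappa\le m$.

*Filters.* Let $F=\lceil(\log n)^{2/\xi^2}\rceil$ and $\eta=\sqrt{2\ln F}$, and draw independent standard Gaussian vectors $g_1,\dots,g_F$. For unit vectors $x,y$ and $0<\gamma<1$, define
$$\mathrm{top}(x)=\arg\max_i\langle g_i,x\rangle,\qquad I_\gamma(y)=\{i:\langle g_i,y\rangle\ge\gamma\eta\}.$$
For large $F$, the value $\max_i\langle g_i,x\rangle$ lies in $[(1-\xi)\eta,2\eta]$ except with probability $2F^{-3}$. The component of $g_{\mathrm{top}(x)}$ orthogonal to $x$ is an independent standard Gaussian. Gaussian tail bounds therefore give:

- (F1) $\mathbb E|I_\gamma(y)|\le F^{1-\gamma^2}$.
- (F2) If $\langle x,y\rangle\ge\gamma+2\xi$, then $\Pr[\mathrm{top}(x)\notin I_\gamma(y)]\le2F^{-\xi^2}$.
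- (F3) If $|\langle x,y\rangle|\le\xi$ and $\gamma>2\xi$, then $\Pr[\mathrm{top}(x)\in I_\gamma(y)]\le2F^{-(\gamma-2\xi)^2}$.

We use $\gamma=\beta-3\xi$, and set
$$h=\lfloor\log_FS\rfloor,\qquad h_2=\Big\lfloor\frac{\log_F(S/m)}{1-\kappa}\Big\rfloor,\qquad h_1=h-h_2\ge0.$$

*Data Structure.* A node has a nonempty point set, a cap $C(\mu)$ containing it, and a *depth* that counts filtering steps. The root has cap $C(0)$ and depth $0$.

At a node, first remove the points with $\langle\mu,p-\mu\rangle\ge\lambda$. Then, while some remaining $y$ has $|\langle y-\mu,p-\mu\rangle|\ge\lambda$ for more than a $\theta^2/(2F)$ fraction of the remaining points $p$, remove those points. By Lemma 2, the removed points can be partitioned among $F'=O(F\log n)$ *cap children*, which have the next level and the same depth.

The remaining points form the *core*, which we store in random order. By Lemma 3, for each $\|v\|\le1$, all but a $1/F$ fraction of the core is typical for $v$.

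If the depth is less than $h$, draw fresh filters and create *filter children* indexed by $1,\dots,F$, with the same cap and the next depth. For each core point with $\|p-\mu\|\ge\Delta$, let $\hat p=(p-\mu)/\|p-\mu\|$. At depths less than $h_1$, send $p$ to child $\mathrm{top}(\hat p)$. At the other depths, send it to all children in $I_\gamma(\hat p)$.

By (F1), the expected size of the tree is $\tilde O(mF^{h_2(1-\kappa)})=\tilde O(S)$. A node with $u$ points is built in $\tilde O(u^2)$ time, so the construction takes $\tilde O(m)$ time per unit of size.

*Query Algorithm.* At a visited node, visit all cap children. Say that a constraint $z$ *separates* the node if it is near and $D(z,\mu)\ge b-2\theta$, or it is far and $D(z,\mu)\le a+2\theta$.

If no constraint separates, or the depth is $h$, scan the core and report its acceptable points. Otherwise, take a separating $z$. Let $e$ be the unit vector along $z-\mu$ if $z$ is near, and along $\mu-z$ if $z$ is far (any unit vector if $z=\mu$). Visit the filter children in $I_\gamma(e)$ at depths less than $h_1$, and the child $\mathrm{top}(e)$ at the other depths. Stop when $K$ distinct points have been reported.

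*Correctness.* Let $p$ be a target in the core of a node separated by $z$, and write $D=D(z,\mu)$. Then
$$\|p-\mu\|\ge|\langle z,p-\mu\rangle|\ge b-a-3\theta\ge\Delta.$$
By (2), $\|z-\mu\|\,\|p-\mu\|\le D$. Since $p$ is in the core, $0\le\langle\mu,p-\mu\rangle<\theta$. Hence
$$\langle e,\hat p\rangle\ge\frac{D-a-2\theta}{D}\ \text{ if $z$ is near},\qquad\langle e,\hat p\rangle\ge\frac{b-\theta-D}{D}\ \text{ if $z$ is far}.$$
Both bounds are at least $1-\frac{a+2\theta}{b-2\theta}\ge\beta-\xi$. By (F2), the probability that $p$ is lost in one of its at most $h$ filtering steps is at most $2hF^{-\xi^2}<1/10$.

*Running time.* Every root-to-node path has at most $\ell_0$ cap steps. By (F1), the expected number of visited nodes of depth $i$ and level $\ell$ is at most
$$\binom{i+\ell}{\ell}(F')^{\ell}F^{h_1(1-\kappa)}=\tilde O(m/S^\kappa).$$

A filtered point that is typical for $e$ has $|\langle e,\hat p\rangle|\le\theta/\Delta\le\xi$. By (F3), each filtering step multiplies the expected total size of the visited cores by at most $1/F+2F^{-(\beta-5\xi)^2}\le F^{-\kappa}$. The scans at depth $h$ therefore cost $\tilde O(mF^{-\kappa h})=\tilde O(m/S^\kappa)$ in expectation.

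In an unseparated core, every point that is typical for all constraints is acceptable. These points form at least half of the core. The scanned cores are disjoint and randomly ordered, so such scans cost $\tilde O(K)$ in expectation.

Abandon a construction or a query when it exceeds ten times its expected bound. For each target, the tree still reports that target or reports $K$ points with probability at least $0.7$. Taking the union of the outputs of $O(\log n)$ independent trees proves the theorem. ∎

For small budgets, the asymmetric filters of [ALRW17] give a better trade-off. The proof is in Appendix A.

**Lemma 8.** *Let $\rho_u,\rho_q>0$ satisfy $\sqrt{\rho_q}+\beta\sqrt{\rho_u}>\sqrt{1-\beta^2}$. If $\xi$ is chosen sufficiently small, Theorem 7 also holds with space $\tilde O(m^{1+\rho_u})$, preprocessing time $\tilde O(m^{2+\rho_u})$ and query time $\tilde O(Km^{\rho_q})$.*

## 4 Short Signed Sums of Stored Cells

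In this section, $P$ is a randomly ordered set of $m\le n$ points, and $X=P_x$ is a prefix.

A *test* is a vector $z$ in the unit ball together with a tolerance $\vartheta\in[0,\theta)$. Its *gap* is
$$G_z=\{p\in P:a+\vartheta<D(z,p)<b-\vartheta\}.$$
The test *colors* a vector $y$ near if $D(z,y)\le(a+b)/2$, and far otherwise. The query is a test of tolerance $0$, and $\chi$ denotes the indicator of its near color. The *pattern* of $y$ under a list of tests is its list of colors. A *cell* consists of all points of $P$ with a given pattern.

The following observation follows from $b-a-3\theta\ge\Delta$.

> **(∗)** Let $y\in C(\mu)$ be a data point that lies outside $G_z$ and is typical for $z$. Then $\mu$ has the color of $y$. Every data point $p\notin G_z$ of the other color satisfies $|\langle z,p-\mu\rangle|\ge\Delta$.

The next lemma determines the exponent. Projecting a test onto any subspace that contains $k$ points of a frame changes its value at the cap's center by a factor of essentially at most $\Gamma<b/a$. This is too little to cross the gap.

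**Lemma 9.** *Let $V$ be a linear subspace containing a $k$-frame of $C(\mu)$. Let $\|z\|\le1$, and let $z'$ be the projection of $z$ onto $V$. Then $D=D(z,\mu)$ and $D'=D(z',\mu)$ satisfy*
$$D'\le\Gamma(D+s\lambda)\qquad\text{and}\qquad D\le\Gamma(D'+s\lambda).$$

*Proof.* Let $\perp$ denote the component orthogonal to $V$. Put $\sigma^2=1-\|\mu\|^2$, $u=\|z-\mu\|$ and $r=\|\mu_\perp\|$. By (2), $u^2+\sigma^2\le2D$. The average $\bar y$ of the frame lies in $V$, so
$$r^2\le\|\bar y-\mu\|^2\le\frac{\sigma^2}k+\lambda=\frac{\sigma^2}{s^2-1}+\lambda.$$
We have $D'-D=\langle z_\perp,\mu_\perp\rangle=r^2+\langle(z-\mu)_\perp,\mu_\perp\rangle$. By the AM-GM inequality,
$$2(D'-D)\le2r^2+2ur\le(s+1)r^2+\frac{u^2}{s-1}\le\frac{2D}{s-1}+2s\lambda,$$
$$2(D-D')\le2ur-2r^2\le(s-1)r^2+\frac{u^2}{s+1}\le\frac{2D}{s+1}+2s\lambda.$$
Rearranging and using $(s+1)/s\le\Gamma$ gives both claims. ∎

**The table.** Define constants by $J_0=1$ and, for $j\ge1$,
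$$R_j=k+\lceil2\theta^{-2}\rceil(J_{j-1}+2^j),\qquad J_j=J_{j-1}+2^{j+2}(2R_j)^{\ell_0}.$$
By Lemma 3, an $R_j$-frame contains a point that is simultaneously typical for any given $J_{j-1}+2^j$ vectors of the unit ball. Let $j_{-1}=0$, $j_\ell=j_{\ell-1}+J_{j_{\ell-1}}$ and $j^*=j_{\ell_0}$. Put $\theta_j=(1-2^{-j})\theta$ and $\delta_j=(\theta_j-\theta_{j-1})/2$.

For a sequence $\mathbf y$ of points with span $V$, let $\mathcal N_j(\mathbf y)$ consist of the vectors of $V$ of norm at most $1$ whose Gram-Schmidt coordinates are multiples of $\delta_j/\sqrt{\dim V}$. Rounding coordinates toward zero maps each vector of the unit ball of $V$ into $\mathcal N_j(\mathbf y)$, with error at most $\delta_j$.

For each *stage* $j\le j^*$, the table is indexed by sequences of points called *descriptions*. A description $\mathbf y$ has one *entry* for every list of at most $2^{j-1}$ vectors from $\mathcal N_j(\mathbf y)$, taken as tests of tolerance $\theta_j$, and every pattern for that list. An entry with cell $A$ stores:

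- the weight $w(A)$;
- the first $L=\lceil\log^{12}n\rceil$ points in the gap of each of its tests, or the whole gap if it is smaller;
- an $R_j$-framed cover of $A\cap X$.

The *witnesses* of the entry are its frame points and the first point of each nonempty gap.

Descriptions are generated recursively. Every $k$-tuple from $X$ is a description. If a description has length less than $k+2^j\delta_j^{-2}$, then appending any witness of any of its entries gives another description.

Each $k$-tuple thus generates a tree of constant depth and degree. The table has $O(x^k)$ entries. Each entry takes $\tilde O(1)$ space and $\tilde O(m)$ time to build.

A *hypothesis* is a function $H=\sum_j\nu_j\mathbf 1_{A_j}$ that uses at most one entry from each stage $j$, with integer coefficients $|\nu_j|\le2^j$. For a hypothesis, let $G$ be the union of the gaps of its tests, and define its *error set*
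$$E=\{p\in P\setminus G:\ H(p)\text{ is not admissible for }p\}.$$

**Fitting a hypothesis.** The procedure $\mathrm{Fit}(Y)$ takes a list $Y\subseteq X\setminus G_q$. It maintains a list of tests, initially $(q)$, a hypothesis $H$, initially $0$, and a list of caps, initially $(C(0))$. The residual $f=\chi-H$ depends only on the pattern of a point under the listed tests. While caps remain, step $j=1,2,\dots$ does the following.

1. Remove a listed cap $C(\mu)$ of lowest level $\ell$. Apply Lemma 4 with $R=R_j$ to $\{y\in Y\cap C(\mu):f(y)\ne0\}$, in the order of $Y$. If this returns caps, list them and end the step. Otherwise, let $\mathbf y$ be the first $k$ points of the frame, and let $\tau$ be the pattern of $\mu$.
2. For each listed test $z$, let $\hat z\in\mathcal N_j(\mathbf y)$ be its rounded projection onto the span of $\mathbf y$. Look up the entry with tests $\hat z$ and pattern $\tau$. If a witness $y$ satisfies $|\langle z-\hat z,y\rangle|>2\delta_j$ for some $z$, append $y$ to $\mathbf y$ and repeat this line.
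3. If the first point of some $G_{\hat z}$ lies in $X$, halt and return that point. Otherwise, if a frame point of the entry is not in $Y$, halt and return that point.
4. Let $A$ be the cell of the entry. Add $f(\tau)\mathbf 1_A$ to $H$, and add the tests $\hat z$ to the list. Using Lemma 2, list caps of level $\ell+1$ that cover:
   - $\{p\in C(\mu):|\langle z,p-\mu\rangle|\ge\Delta\}$, for every old or new test $z$;
   - $\{p\in C(\mu'):|\langle z,p-\mu'\rangle|\ge\Delta\}$, for every old test $z$ and every cap $C(\mu')$ of the entry's cover.

Line 4 cancels the residual on the typical points of $C(\mu)$. It may create new errors, but we show that these lie in smaller caps.

**Lemma 10.** *$\mathrm{Fit}(Y)$ stops within $j^*$ steps. It returns either a point of $X\setminus Y$, or a hypothesis $H$ such that $H=\chi$ on $Y$, $G\cap X=\emptyset$, and the first point of $G$, if there is one, lies in $G_q$.*

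*Proof.* We show that three invariants hold after step $j$.

- (I1) The gaps of the listed tests other than $q$ avoid $X$. In particular, all listed gaps avoid $Y$.
- (I2) The listed caps cover $\{y\in Y:f(y)\ne0\}$.
- (I3) There are at most $2^j$ tests and $J_j$ caps, and $|f|\le2^j$.

They hold initially. A step that ends in line 1 preserves them, so consider a step that continues.

*Line 2 stays within the table.* An appended witness has inner product greater than $\delta_j$ in absolute value with the component of some $z$ orthogonal to the current span. Appending it increases the squared norm of the projection of $z$ by at least $\delta_j^2$, and no other projection shrinks. There are at most $2^{j-1}$ tests, so at most $2^{j-1}\delta_j^{-2}$ points are appended.

*The new gaps.* When line 2 ends, $z$ and $\hat z$ agree to within $2\delta_j=\theta_j-\theta_{j-1}$ on all witnesses. Since $z$ has tolerance at most $\theta_{j-1}$,
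$$\text{the first point of }G_{\hat z}\text{ lies in }G_z.\tag{5}$$
If this point is in $X$, then (I1) forces $z=q$, so the point is not in $Y$. Thus line 3 can only return a point of $X\setminus Y$. If it returns nothing, (I1) holds for the new tests.

*The residual is canceled at a typical point.* In the frame from line 1, choose $y^*$ typical for all old and new tests. By (∗), its old pattern is $\tau$, so $f(\tau)=f(y^*)\neq0$.

Suppose that some $z$ and $\hat z$ color $y^*$ differently. The point $y^*$ is outside both gaps, and $\hat z$ is within $\theta$ of the exact projection $z'$. Hence one of $D(z,\mu)$ and $D(z',\mu)$ is at most $a+3\theta$, while the other is at least $b-3\theta$. This contradicts Lemma 9 and (4). Therefore $y^*\in A$, and the new residual vanishes on the full pattern of $y^*$.

Any $p\in Y\cap C(\mu)$ with nonzero new residual must then differ from $y^*$ in some color. By (∗), it belongs to one of the first sets in line 4.

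*New errors lie in smaller caps.* Let $C(\mu')$ be a cap of the entry's cover. Choose a point $y$ of its frame that is typical for all old tests and for the centers of all caps listed at the start of the step.

By line 3, $y\in Y$. Since $y\in A$ is a witness outside all gaps, each $z$ colors it as $\hat z$ does. Its old pattern is therefore $\tau$, and its old residual is nonzero. By (I2), it lies in a cap $C(\mu'')$ listed at the start of the step, and $\|\mu''\|\ge\|\mu\|$. Typicality gives $\langle\mu'',\mu'\rangle>\|\mu''\|^2-\theta$, and so
$$\|\mu'\|^2\ge2\langle\mu'',\mu'\rangle-\|\mu''\|^2>\|\mu\|^2-2\theta.$$
Thus $\|\mu'\|^2+\Delta^2\ge\|\mu\|^2+\lambda^2$, and Lemma 2 does supply the caps of level $\ell+1$ required in line 4.

Now suppose that $p\in Y$ had zero residual and acquires a nonzero one. Then $p\in A$, so $p$ lies in some such $C(\mu')$. Its old pattern is not $\tau$, because $f(\tau)\ne0$. By (∗), applied with the point $y$ above, $p$ belongs to one of the second sets in line 4. This proves (I2).

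The step adds at most $2^{j+1}+2^j(2R_j)^{\ell_0}$ caps, and it at most doubles the number of tests and the bound on $|f|$. This proves (I3).

*Termination.* Every step replaces a cap of lowest level by caps of the next level. By (I3) and induction on $\ell$, no cap of level at most $\ell$ remains after step $j_\ell$. So the list is empty within $j^*$ steps, and (I2) gives $H=\chi$ on $Y$.

Finally, the first point of $G$ is the first point of every gap of a test of $H$ that contains it. Applying (5) repeatedly, back to $q$, places it in $G_q$. ∎

Taking $Y=X$ gives the decomposition described in the introduction, but reading all of $X$ may be too slow. We will instead grow $Y$ by counterexamples, which we find as follows.

**Lemma 11.** *Given a hypothesis $H$, we can use $O(1)$ conjunctive queries of budget $K$ on a set $P'\subseteq P$ to obtain $W\subseteq(E\cup G\cup G_q)\cap P'$ such that $E\cap P'\subseteq W$ or $|W|\ge K$.*

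*Proof.* For each pattern of the tests of $H$, ask the query that prescribes this pattern. Add $q$ as a near constraint if $H=0$ on the pattern, and as a far constraint if $H=1$. Add nothing for other values. Let $W$ be the union of the answers.

Every point of $E$ is a target of one of these queries. An acceptable point outside $G\cup G_q$ has all the prescribed colors, so it lies in $E$. ∎

Every test in the table is one of $O(1)$ vectors determined by $O(1)$ data points. All possible hypotheses therefore belong to a family of size $n^{O(1)}$ that depends on neither the random order nor the search trees. For a fixed $q$, a union bound shows that, with high probability, the following hold for the whole family:

- all the conjunctive queries above are answered correctly;
- Lemma 5 applies to $\mathbf 1_E$, $\mathbf 1_G$, $\mathbf 1_{E\cup G}$, $(\chi-H)\mathbf 1_E$ and $(\chi-H)\mathbf 1_G$.

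We assume this event from now on. It allows hypotheses to be chosen adaptively.

**Theorem 12.** *Using the table for $X=P_x$, $O(1)$ conjunctive queries of budget $1$ on $X$, and $\tilde O(1)$ additional time, we can find either:*

- *a point of $G_q\cap X$; or*
- *a hypothesis with $|E|\le5\Lambda m/x$, such that the first point of $G$, if there is one, lies in $G_q$.*

*Proof.* Start with $Y$ empty and run $\mathrm{Fit}(Y)$. If it returns a hypothesis, apply Lemma 11 to $X$ with $K=1$. If nothing is found, then $E\cap X=\emptyset$, and Lemmas 5 and 10 give the second outcome.

In all other cases, we obtain a point $p\in X$. It was either returned by Fit, or it lies in $E\cup G_q$, since $G\cap X=\emptyset$. If $p\in G_q$, return it. Otherwise, append it to $Y$ and start again.

It remains to bound the number of runs. Fit accesses $Y$ only by asking for its first element with a specified property. Membership tests are a special case. Each question is determined by the earlier answers, and a run asks at most a constant number $L_0$ of questions. Record a $1$ when an element is found and a $0$ otherwise, and pad the record with zeros to length $L_0$.

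Appending $p$ must change some answer. Otherwise, Fit would again return $p$, which is now in $Y$, or again return a hypothesis that is wrong on $p$. Both contradict Lemma 10. Since $p$ is placed last in $Y$, the first changed answer goes from "none" to $p$. The record therefore increases lexicographically, and there are at most $2^{L_0}$ runs. ∎

## 5 Spherical Range Counting

We now treat real weights. On a block of points, the preceding results either answer the query or exhibit a point of the gap. In the latter case, we split the block. The final summation over levels follows [KP26].

**Theorem 13.** *Let $0<\kappa<\varrho$ and $n\le S\le n^{1/\kappa}$. For arbitrary real weights, there is a data structure for approximate spherical range counting with space $\tilde O(S+d)$, preprocessing time $\tilde O(dn+nS)$ and query time*
$$\tilde O\big(d+t_q+(t_q+1)^\kappa\,n/S^\kappa\big).$$
*For each query, the guarantees hold with high probability.*

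*Proof.* *Data Structure.* Apply Lemma 6, and split $P$ arbitrarily into a balanced binary tree of blocks. Give a block of size $m$ the space parameter $S'=Sm/n$ and a random order. Build its table for the prefix of length $x=\min\{m,\lfloor S'^{1/k}\rfloor\}$. Build the structure of Theorem 7, with space $S'$, on both the prefix and the block. Each level of the tree takes $\tilde O(S)$ space and $\tilde O(nS)$ time.

*Query Algorithm.* Start at the root, and answer singleton blocks directly. On any other block, apply Theorem 12. The block *fails* if this returns a gap point or a hypothesis with $G\neq\emptyset$. Otherwise, apply Lemma 11 to the block with $K=\lfloor5\Lambda m/x\rfloor+1$. The block also fails if the resulting set $W$ meets $G_q$.

If a block fails, recurse on its two children and add their answers. If it does not fail, return
$$\sum_j\nu_j\,w(A_j)+\sum_{p\in W}\big(\chi(p)-H(p)\big)w_p.$$

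*Correctness.* In a block that does not fail, $W\subseteq E$. Hence $|W|<K$, and so $W=E$. The returned sum gives $w_p$ the coefficient $\chi(p)$ on $E$ and $H(p)$ elsewhere. Since $G=\emptyset$, all these coefficients are admissible.

*Running time.* Since $1/k>\kappa$, a block costs
$$\tilde O(1+m/S'^\kappa)=\tilde O\big(1+(m/n)^{1-\kappa}\,n/S^\kappa\big).$$
Every failing block contains a point of $G_q$. Thus the number $v$ of blocks visited at level $i$ is at most $\min\{2^i,2t_q+1\}$, and each has $m/n\le2/v$. The level costs $\tilde O(v+v^\kappa n/S^\kappa)$. Summing over the $O(\log n)$ levels proves the bound. ∎

For $S=n$, the term $t_q$ is absorbed. This gives the second part of Theorem 1.

## 6 Counting without the Ambiguity Term

For unit weights, a large gap leaves room for numerical error. We first estimate the size of a valid set with an error much smaller than an observed measure of the gap. The estimate may still fall just outside the permitted interval, so we then use an independent run to decide in which direction to shift it.

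Order $P$ randomly, and let $\mathcal X$ consist of $n$ and the powers of two below $n$. Let $x_0$ be the largest member of $\mathcal X$ with $x_0^k\le S$. Put $T=n/x_0$ and $K=\lceil LT\rceil$. Build a search structure on $P_x$ for every $x\in\mathcal X$, and a table for every such prefix with $x\le x_0$.

A *certificate* is a pair $(W,x)$ with $x\in\mathcal X$ and $\emptyset\ne W\subseteq G_q\cap P_x$. Its *mass* is $|W|n/x$.

**Lemma 14.** *With $O(\log n)$ conjunctive queries of budget at most $K$ and $\tilde O(K)$ additional time, we obtain, with high probability:*

- *an everywhere admissible function $\phi$ that can be evaluated in $\tilde O(1)$ time;*
- *a number $M\ge0$, with a certificate of mass $M$ if $M>0$;*
- *an estimate $\hat N$ with $|\hat N-\sum_{p}\phi(p)|\le M/\log^4n$.*

*Proof.* Let $M$ be the largest mass of a certificate found below, or $0$ if none is found.

*The hypothesis.* Apply Theorem 12 to the prefixes in decreasing order, starting at $x_0$, until it returns a hypothesis $H$. Each failure supplies a one-point certificate. If all prefixes fail, take $H=0$; in that case $M\ge n$. Consecutive prefix lengths differ by a factor of at most two, so in every case
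$$|E|=O(\Lambda(T+M)).\tag{6}$$
If $G\ne\emptyset$, its first point, at some position $i$, is stored in the table and lies in $G_q$. It supplies a certificate of mass at least $n/(2i)$. By Lemma 5,
$$|G|=O(\Lambda M).\tag{7}$$

Let $\phi=\chi$ on $E\cup G$ and $\phi=H$ elsewhere. This function is admissible everywhere. The table gives $\sum_pH(p)$ exactly, so it remains to estimate the sums of $\chi-H$ over $G$ and over $E$.

*The sum over $G$.* If every test of $H$ has fewer than $L$ points in its gap, then all of $G$ is stored, and we compute the sum exactly. Otherwise, let $x$ be the earliest position of the $L$-th point of one of these gaps. All of $G\cap P_x$ is stored, and Lemma 5 gives $n/x\le3|G|/L$. Multiply the sum over $G\cap P_x$ by $n/x$. By (3) and (7), the error is $O(\Lambda^{3/2}M/\sqrt L)$.

*The sum over $E$.* Apply Lemma 11 with budget $K$ to $P_x$, for $x\in\mathcal X$ in decreasing order, until fewer than $K$ points are returned. We then know $E\cap P_x$, and we multiply its sum by $n/x$. If $x=n$, this is exact.

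Otherwise, the preceding prefix, of length at most $2x$, yielded at least $K$ points of $E\cup G\cup G_q$. If $K/2$ of them lie in $G_q$, they form a certificate of mass at least $Kn/(4x)$. If not, Lemma 5 gives $|E\cup G|\ge Kn/(12x)$. Compare this with (6) and (7), noting that $\Lambda T=o(K)$. In both cases,
$$Kn/x=O(\Lambda M).$$
It follows that both $n/x$ and $T$ are $O(\Lambda M/L)$, so $|E|=O(\Lambda M)$ by (6). By (3), the error is again $O(\Lambda^{3/2}M/\sqrt L)$.

Since $\Lambda=O(\log n)$ and $L\ge\log^{12}n$, the total error is at most $M/\log^4n$ for large $n$. ∎

**Theorem 15.** *For unit weights, approximate spherical range counting can be solved with either of the following bounds. Each query is answered correctly with high probability.*

1. *For $0<\kappa<\varrho$ and $n\le S\le n^{1/\kappa}$: space $\tilde O(S+d)$ and query time $\tilde O(d+n/S^\kappa)$.*
2. *For $\rho_u,\rho_q>0$ satisfying (1) strictly, with $1+\rho_u\ge\lfloor1/\varrho\rfloor$: space $\tilde O(S+d)$, where $S=n^{1+\rho_u}$, and query time $\tilde O(d+n^{\rho_q})$.*

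*In both cases, the preprocessing time is $\tilde O(dn+nS)$.*

*Proof.* *Query Algorithm.* Use two independent copies of Lemma 14 on the same embedded points. Number their outputs so that $M_1\le M_2$, and put $\delta=M_1/\log^4n$. If $M_1=0$, return $\hat N_1$, which is exact.

Otherwise, let $(W,x)$ be the certificate of the second copy. Choose $v\in\{0,1\}$ such that $\phi_1=v$ on at least half of $W$. Return the integer nearest to $\hat N_1+\delta$ if $v=0$, and the integer nearest to $\hat N_1-\delta$ if $v=1$.

*Correctness.* For either copy and either value $v$, the set $\{p\in G_q:\phi(p)=v\}$ is independent of the order used by the other copy. By Markov's inequality, with probability $1-O(1/\log n)$, each of these four sets $Z$ has at most $|Z|(x/n)\log^2n$ points in the other copy's prefix $P_x$, for all $x\in\mathcal X$.

Write $Z_i=\{p\in G_q:\phi_1(p)=i\}$. For the chosen $v$, this event gives
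$$|Z_v|\ge\frac{M_2}{2\log^2n}\ge2\delta.$$
Let $N=\sum_p\phi_1(p)$. Every integer in $[N-|Z_1|,\ N+|Z_0|]$ is the size of a valid set. If $v=0$, the shifted estimate lies in $[N,N+2\delta]$. If $v=1$, it lies in $[N-2\delta,N]$. In both cases it lies in the former interval, and rounding keeps it there.

The valid answers form an interval of integers. The median of an odd number $O(\log n)$ of independent repetitions is therefore valid with high probability.

*Running time and space.* The tables take $\tilde O(S)$ space and $\tilde O(nS)$ time to build. For the first bound, use Theorem 7 and note that $T=O(n/S^\kappa)$.

For the second bound, choose $\beta$ so close to $1-c^{-2}$ that Lemma 8 applies and $k\le\lfloor1/\varrho\rfloor$. Then $n^k\le S$, so $x_0=n$ and $K=L$. Each conjunctive query takes $\tilde O(n^{\rho_q})$ time. ∎

Taking $S=n$ in the first bound completes the proof of Theorem 1.

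## References

- [AAP17] T. D. Ahle, M. Aumüller, R. Pagh. Parameter-free locality sensitive hashing for spherical range reporting. SODA 2017.
- [ABS24] M. Aumüller, F. Boninsegna, F. Silvestri. Differentially private high-dimensional approximate range counting, revisited. arXiv:2409.07187.
- [AIMN23] A. Andoni, P. Indyk, S. Mahabadi, S. Narayanan. Differentially private approximate near neighbor counting in high dimensions. NeurIPS 2023.
- [ALRW17] A. Andoni, T. Laarhoven, I. Razenshteyn, E. Waingarten. Optimal hashing-based time-space trade-offs for approximate near neighbors. SODA 2017.
- [AM00] S. Arya, D. M. Mount. Approximate range searching. *Computational Geometry* 17, 2000.
- [AR15] A. Andoni, I. Razenshteyn. Optimal data-dependent hashing for approximate near neighbors. STOC 2015.
- [CLM08] B. Chazelle, D. Liu, A. Magen. Approximate range searching in higher dimension. *Computational Geometry* 39, 2008.
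- [GH25] M. K. Goh, H. Hatami. Block complexity and idempotent Schur multipliers. arXiv:2506.21752.
- [H63] W. Hoeffding. Probability inequalities for sums of bounded random variables. *JASA* 58, 1963.
- [HIM12] S. Har-Peled, P. Indyk, R. Motwani. Approximate nearest neighbor: towards removing the curse of dimensionality. *Theory of Computing* 8, 2012.
- [KP26] A. Kalavas, I. Psarros. Space-efficient approximate spherical range counting in high dimensions. arXiv:2603.12106.
- [N62] A. B. J. Novikoff. On convergence proofs on perceptrons. Symposium on the Mathematical Theory of Automata, 1962.
- [P81] G. Pisier. Remarques sur un résultat non publié de B. Maurey. Séminaire d'Analyse Fonctionnelle, 1980–81.
- [RR07] A. Rahimi, B. Recht. Random features for large-scale kernel machines. NIPS 2007.

## A Supplementary Material for Section 3

### A.1 Proof of Lemma 8

Let $\omega=\arccos\beta$ and $\alpha_u=\arctan\sqrt{\rho_u}$. The assumption says that $\sin(\omega-\alpha_u)<\sqrt{\rho_q}\cos\alpha_u$. We can therefore choose $\alpha_q\in(0,\pi/2)$ with $\alpha_u+\alpha_q>\omega$ and $\sin\alpha_q<\sqrt{\rho_q}\cos\alpha_u$. Put $u=\cos\alpha_u$ and $v=\cos\alpha_q$. Take $\xi$ so small that
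$$\arccos(\beta-\xi)\le\arccos(u+2\xi)+\arccos(v+2\xi),\qquad\frac{1-v^2+3\xi}{u^2}\le\rho_q.$$

Use the tree of Theorem 7 with depth $h=\lceil u^{-2}\log_Fm\rceil$. At every filtering step, send $p$ to the children in $I_u(\hat p)$, and let the query visit the children in $I_v(e)$. By (F1), the expected size is $\tilde O(mF^{h(1-u^2)})=\tilde O(m^{1+\rho_u})$. The expected number of visited nodes is $\tilde O(F^{h(1-v^2)})=\tilde O(m^{\rho_q})$.

A target in a separated core has $\langle e,\hat p\rangle\ge\beta-\xi$. Some unit vector $y$ on the arc between $\hat p$ and $e$ then satisfies $\langle y,\hat p\rangle\ge u+2\xi$ and $\langle y,e\rangle\ge v+2\xi$. By (F2), the child $\mathrm{top}(y)$ receives both the point and the query, except with probability $4F^{-\xi^2}$. So a target survives all steps with probability at least $9/10$.

For a filtered point that is typical for $e$, we have $\|u\hat p+ve\|^2\le(u^2+v^2)(1+\xi)$. A filter $g_i$ that accepts both the point and the query has $\langle g_i,u\hat p+ve\rangle\ge(u^2+v^2)\eta$. This has probability at most $F^{-u^2-v^2+2\xi}$. The points that are not typical form at most a $1/F$ fraction of the core. Each filtering step therefore multiplies the expected total size of the visited cores by at most
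$$F^{1-u^2-v^2+2\xi}+F^{-u^2}\le F^{1-u^2-v^2+3\xi}.$$
Since $m\le F^{hu^2}$, the scans at depth $h$ cost $\tilde O(F^{h(1-v^2+3\xi)})=\tilde O(m^{\rho_q})$ in expectation.

The unseparated cores may now overlap, but each of them costs $\tilde O(K)$ in expectation. Their total cost is $\tilde O(Km^{\rho_q})$. Truncation and independent repetition, as in Theorem 7, finish the proof. ∎
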